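\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\spncl}{\overline{\operatorname{span}}\,}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Morita enveloping Fell bundles and local compactness}
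\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abadie, Buss and Ferraro proved that a Fell bundle over a locally compact group is always strongly equivalent to a partial action and weakly equivalent to a global action. We prove a converse: a group with a complete left invariant metric over which either statement holds is locally compact. We also extend their theorem to a larger class of topological groups, and deduce that neither completeness nor metrizability can be dropped from the converse. Among the isometry groups of locally compact separable metric spaces we determine the exact range of the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fell bundle is a Banach bundle $\B=(B_t)_{t\in G}$ over a topological group $G$ with a graded multiplication and involution that obey the axioms of a C*-algebra \cite{FD}. The basic examples are the semidirect product bundles of global and partial actions. One would like to know whether, up to Morita equivalence, there are any others.

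For locally compact groups there are none. Packer and Raeburn \cite{PR} showed that stabilisation removes the twist from a twisted action. Exel \cite{Exel} showed that stabilisation turns a separable Fell bundle into a twisted partial action, and over a discrete group the twist is not needed, by a theorem of Sehnem (see \cite[Chapter~27]{ExelBook}). Morita globalizations were constructed by Abadie \cite{Abadie} for partial actions, and by Kwa\'sniewski and Meyer \cite{KM} for Fell bundles over discrete groups. The general result is due to Abadie, Buss and Ferraro \cite{ABF}, building on \cite{AF}. Given any Fell bundle $\B$ over a locally compact group, they find an action whose semidirect product bundle is weakly equivalent to $\B$, and an ideal on which the restricted partial action gives a bundle strongly equivalent to $\B$. We call such an action a \emph{Morita enveloping action} of $\B$. There are versions for saturated bundles over locally compact Hausdorff groupoids \cite{BMZ,IKSW}, which fail for non-Hausdorff groupoids \cite{BM}. For non-saturated bundles over groupoids and their relation to twisted partial actions, see \cite{BHM}.

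The statement of the theorem of \cite{ABF} makes sense for every topological group, but its proof depends on Haar measure. Our main result shows that this dependence cannot be avoided. \emph{If $G$ has a compatible complete left invariant metric, then the conclusion of \cite{ABF} holds over $G$ if and only if $G$ is locally compact} (Theorem~\ref{thm:main}). The converse needs much less than the full conclusion. Over every such group which is not locally compact we construct a Fell bundle, with commutative unit fibre, that is not even weakly equivalent to the bundle of a partial action. This may be compared with Weil's converse to the existence of Haar measure \cite{Weil}.

It is natural to expect the same characterisation for all Polish groups. This turns out to be false. We consider two properties of the continuous isometric actions of $G$ on complete metric spaces. Property~(H) asks that each of them admit a probability measure $\nu$ with $\|t\nu-\nu\|\to0$ as $t\to e$. Property~(S) asks that each of them admit a compact set $K$ with $tK\cap K\neq\emptyset$ for all $t$ near $e$. We prove that every Fell bundle over a group with (H) has a Morita enveloping action, with no saturation or countability assumption (Theorem~\ref{thm:existence}). Conversely, (S) is necessary whenever $G$ is metrizable (Theorem~\ref{thm:converse}). Locally compact groups have (H). So do a Polish group and a complete abelian group which are not locally compact (Examples~\ref{ex:PL} and~\ref{ex:box}). Thus the theorem of \cite{ABF} extends to a strictly larger class, and both hypotheses of Theorem~\ref{thm:main} are needed.

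The two properties also coincide for the isometry groups of locally compact separable metric spaces, which include all closed subgroups of $S_\infty$. For these groups we again obtain an exact answer (Theorem~\ref{thm:isometry}). We do not know whether (S) implies (H) for every metrizable group, so in that generality we have only a sufficient condition and a necessary one.

Section~\ref{sec:criterion} contains the tool used in both directions: a Fell bundle over an arbitrary topological group has a Morita enveloping action exactly when it has enough positive definite sections (Theorem~\ref{thm:criterion}). Such sections are produced in Section~\ref{sec:existence} and ruled out in Section~\ref{sec:converse}. Section~\ref{sec:lc} draws the consequences. An appendix proves a metric form of Neumann's lemma.

\section{Fell bundles over topological groups and positive definite sections}

Throughout, $G$ is a Hausdorff topological group with unit $e$. Banach bundles and Fell bundles are as in \cite[II.13.4 and VIII.16.2]{FD}, so the norm is continuous and the projection is open. We use two standard facts about a Banach bundle $\B$, a net $t_i\to t$ in $G$ and an element $b\in B_t$ \cite[II.13.2 and II.13.12]{FD}.
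\begin{enumerate}[(B1)]
\item After passing to a subnet, there are $b_i\in B_{t_i}$ with $b_i\to b$.
\item Let $b_i\in B_{t_i}$. Suppose that for each $\vep>0$ there are $c_i\in B_{t_i}$ converging to some $c\in B_t$, with $\|b-c\|<\vep$ and eventually $\|b_i-c_i\|<\vep$. Then $b_i\to b$.
\end{enumerate}

\begin{notation}
A product of linear subspaces of fibres means the closed linear span of the products of their elements. Sections are not assumed continuous. If $d$ is a left invariant pseudometric on $G$ we write $|t|:=d(t,e)$. Then $|t^{-1}|=|t|$ and $\bigl||tx|-|x|\bigr|\le|t|$.
\end{notation}

\begin{lemma}\label{lem:section}
Let $\B$ be a Banach bundle over $G$ and $a\in B_e$. There is a section $u$, continuous at $e$, with $u(e)=a$ and $\|u(t)\|\le\|a\|$ for all $t$.
\end{lemma}
\begin{proof}
We may assume $a\ne0$. Choose decreasing open neighbourhoods $O_n$ of $a$ that meet each fibre in a set of diameter at most $2^{-n}$. Their images $U_n$ in $G$ are open. Put $u=0$ off $U_1$, and choose $u(t)\in O_n\cap B_t$ for $t\in U_n\setminus U_{n+1}$. For $t\in\bigcap_nU_n$ let $u(t)$ be the common point of the closures of the sets $O_n\cap B_t$. Then $u(e)=a$. If $a_i\in B_{t_i}$ and $a_i\to a$, then $\|u(t_i)-a_i\|\to0$. So $u$ is continuous at $e$ by (B1) and (B2). Finally, multiply $u(t)$ by $\|a\|/\max(\|a\|,\|u(t)\|)$.
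\end{proof}

A partial action $\alpha=(\{A_t\},\{\alpha_t\})$ on a C*-algebra $A$ is always continuous. This means that
\[
\B_\alpha:=\{a\delta_t: a\in A_t,\ t\in G\}\subseteq A\times G
\]
projects openly onto $G$, and that $(t,a)\mapsto\alpha_t(a)$ is continuous on its domain. The operations
\[
(a\delta_s)(b\delta_t)=\alpha_s(\alpha_{s^{-1}}(a)b)\delta_{st},\qquad (a\delta_s)^*=\alpha_{s^{-1}}(a^*)\delta_{s^{-1}}
\]
make $\B_\alpha$ a Fell bundle \cite{Exel}. A global action $\beta$ restricts to a partial action $\beta|_I$ on any closed ideal $I$, with $I_t=I\beta_t(I)$.

\begin{definition}[\cite{AF,ABF}]
A \emph{right Hilbert $\B$-bundle} is a Banach bundle $\X$ over $G$ with a continuous action and a continuous inner product. These are given by bilinear maps $X_r\times B_s\to X_{rs}$ and sesquilinear maps $X_r\times X_s\to B_{r^{-1}s}$ which satisfy
\[
\la x,yb\ra=\la x,y\ra b,\qquad \la x,y\ra^*=\la y,x\ra,\qquad \la x,x\ra\ge0,\qquad \|\la x,x\ra\|=\|x\|^2 .
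\]
It is \emph{full} if the sets $\la X_r,X_r\ra$, $r\in G$, span a dense subspace of $B_e$. It is \emph{strongly full} if $\spncl\la X_r,X_r\ra=B_r^*B_r$ for every $r$. Left Hilbert $\A$-bundles are defined symmetrically, with ${}_\A\la X_r,X_s\ra\subseteq A_{rs^{-1}}$ and with $A_rA_r^*$ in place of $B_r^*B_r$.

A \emph{weak equivalence} between $\A$ and $\B$ carries both structures, is full on both sides and satisfies ${}_\A\la x,y\ra z=x\la y,z\ra$. It is a \emph{strong equivalence} if it is strongly full on both sides.
\end{definition}

\begin{remark}\label{rem:adjoint}
In a weak equivalence one has $(aa')x=a(a'x)$, because both sides have the same left inner products. One also has $\la ax,y\ra=\la x,a^*y\ra$. This is immediate when $a$ is a left inner product, and by fullness these span a dense subspace of each fibre of $\A$.
\end{remark}

The composition of equivalences in \cite{AF,ABF} uses Haar measure. We shall never compose equivalences, and for this reason the next definition mentions both kinds.

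\begin{definition}
A \emph{Morita enveloping action} of $\B$ is an action $\beta$ of $G$ on a C*-algebra $D$, with a closed ideal $I$ whose translates span a dense subspace of $D$, such that $\B$ is weakly equivalent to $\B_\beta$ and strongly equivalent to $\B_{\beta|_I}$.
\end{definition}

\begin{definition}
A section $k$ of $\B$ is \emph{positive definite on} $U\subseteq G$ if
\[
\sum_{i,j}b_i\,k(t_i^{-1}t_j)\,b_j^*\ge0\quad\text{in }B_e
\]
for all finite families $t_i\in U$ and $b_i\in B_{t_i}$. Let $P(\B)$ be the set of sections that are continuous at $e$ and positive definite on $G$. Let $P_\loc(\B)$ be the set of those that are continuous at $e$ and positive definite on some neighbourhood of $e$. We denote by $J(\B)$ and $J_\loc(\B)$ the closed ideals of $B_e$ generated by the values $k(e)$, for $k$ in $P(\B)$ and $P_\loc(\B)$ respectively.
\end{definition}

\begin{remark}\label{rem:hermitian}
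Every $k\in P(\B)$ satisfies $k(t)^*=k(t^{-1})$. Indeed, a positive form is hermitian, so $c\,(k(t)^*-k(t^{-1}))\,b^*=0$ for all $c\in B_t$ and $b\in B_e$. Take for $c$ the adjoint of the middle factor, and let $b$ run through an approximate unit.
\end{remark}

\begin{example}\label{ex:haar}
If $G$ is locally compact and $f$ is a continuous section with compact support, then $k(t)=\int_Gf(s)f(t^{-1}s)^*\dd s$ belongs to $P(\B)$.
\end{example}

\section{Positive definite sections and Morita equivalence}\label{sec:criterion}

We first obtain positive definite sections from an equivalence.

\begin{proposition}\label{prop:necessary}
If $\B$ is weakly equivalent to $\B_\alpha$ for a partial action $\alpha$, then $J_\loc(\B)=B_e$. If $\alpha$ is global, then $J(\B)=B_e$.
\end{proposition}
\begin{proof}
Let $\alpha$ act on $A$, and let $\X$ be a weak equivalence between $\B_\alpha$ and $\B$. Fix $x\in X_r$ and $a=(a_0-\vep)_+$, where $a_0\in A$ is positive and $\vep>0$. For $s$ near $e$ the distance from $a_0$ to $A_s$ is less than $\vep$, and then $a$ vanishes in $A/A_s$. So
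\[
V:=\{s: a\in A_s\cap A_{s^{-1}}\}
\]
is a neighbourhood of $e$, and $V=G$ if $\alpha$ is global. For $s\in V$ put $y_s:=\alpha_s(a)\delta_s$ and $c(s):=a\alpha_s(a)\delta_s$, and put $c(s):=0$ for $s\notin V$. If $s$, $s'$ and $s^{-1}s'$ lie in $V$, then $\alpha_{s'}(a)\in A_s$ and
\[
y_s^*y_{s'}=\alpha_{s^{-1}}\bigl(\alpha_s(a)\alpha_{s'}(a)\bigr)\delta_{s^{-1}s'}=c(s^{-1}s').
\]

Define $k(t):=\la x,c(rtr^{-1})x\ra\in B_t$. This section is continuous at $e$, and $k(e)=\la ax,ax\ra$. Let $U$ be a neighbourhood of $e$ with $rU^{-1}Ur^{-1}\subseteq V$, taking $U=G$ in the global case. For $t_i\in U$ and $b_i\in B_{t_i}$, the elements $z_i:=(y_{rt_ir^{-1}}x)b_i^*$ all lie in $X_r$. By Remark~\ref{rem:adjoint},
\[
\sum_{i,j}b_ik(t_i^{-1}t_j)b_j^*=\Bigl\la\sum_iz_i,\sum_iz_i\Bigr\ra\ge0 .
\]
The elements $ax$ are dense in $X_r$, and $\X$ is full. Hence the values $\la ax,ax\ra$ generate $B_e$.
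\end{proof}

For the converse we use a GNS construction. It yields a Hilbert bundle that takes over the role of the canonical $L^2$-bundle of \cite{ABF}. From that point on we follow the plan of \cite[Section~3]{ABF}.

\begin{proposition}\label{prop:GNS}
If $J(\B)=B_e$, there is a Banach space $E$ such that the constant bundle $\X=\{\xi\delta_r:\xi\in E,\ r\in G\}$ is a right Hilbert $\B$-bundle with the following properties.
\begin{enumerate}
\item $\spncl\la X_e,X_e\ra=B_e$.
\item The maps $\lambda_t(\xi\delta_r):=\xi\delta_{tr}$ preserve inner products and commute with the action of $\B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E_0$ be the algebraic direct sum of copies $\xi_kB_s$ of the fibres $B_s$, indexed by $k\in P(\B)$ and $s\in G$. For $b\in B_s$, $c\in B_{s'}$ and $t\in G$ put
\[
(\xi_kb)c:=\xi_k(bc),\qquad [\xi_kb,\xi_kc]_t:=b^*k(sts'^{-1})c\in B_t .
\]
Put $[\xi_kb,\xi_lc]_t:=0$ if $k\ne l$. Extend these operations additively. For $\xi,\eta\in E_0$ and $b\in B_s$, the definitions and Remark~\ref{rem:hermitian} give
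\begin{equation}\label{eq:forms}
[\xi,\xi]_e\ge0,\qquad [\xi,\eta]_t^*=[\eta,\xi]_{t^{-1}},\qquad [\xi,\eta b]_{ts}=[\xi,\eta]_t\,b .
\end{equation}
Let $E$ be the Hilbert $B_e$-module obtained as the Hausdorff completion of $E_0$ for $[\ ,\ ]_e$. By \eqref{eq:forms} we have $[\xi b,\xi b]_e=b^*[\xi,\xi]_eb$. For $b=[\xi,\eta]_t$ we also have $b^*b=[\eta,\xi b]_e$. Hence
\begin{equation}\label{eq:bounds}
\|\xi b\|\le\|\xi\|\,\|b\|,\qquad \|[\xi,\eta]_t\|\le\|\xi\|\,\|\eta\|,
\end{equation}
and all the operations extend to $E$.

Suppose $b_i\in B_{s_i}$ converges to $b\in B_s$. Then $[\xi_kb,\xi_kb_i]_e=b^*k(ss_i^{-1})b_i$ and $[\xi_kb_i,\xi_kb_i]_e=b_i^*k(e)b_i$ both tend to $b^*k(e)b$. Thus $\xi_kb_i\to\xi_kb$. With \eqref{eq:bounds} this shows that the action $E\times\B\to E$ is continuous.

Next fix $\xi,\eta\in E$, $t\in G$ and $c\in B_e$. Let $u$ be a section through $c$ as in Lemma~\ref{lem:section}. As $s\to e$ we have $\eta u(s)\to\eta c$ and
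\[
[\xi,\eta u(s)]_{ts}=[\xi,\eta]_t\,u(s)\longrightarrow[\xi,\eta c]_t .
\]
We can choose $c$ with $\eta c$ as close to $\eta$ as we like. So (B2) and \eqref{eq:bounds} show that $(\xi,\eta,t)\mapsto[\xi,\eta]_t$ is continuous.

Now define $(\xi\delta_r)b:=(\xi b)\delta_{rs}$ for $b\in B_s$, and $\la\xi\delta_r,\eta\delta_s\ra:=[\xi,\eta]_{r^{-1}s}$. This gives a right Hilbert $\B$-bundle satisfying (2). Property (1) holds because $\la X_e,X_e\ra$ contains $b^*k(e)c$ for all $b,c\in B_e$ and $k\in P(\B)$.
\end{proof}

\begin{theorem}\label{thm:criterion}
For a Fell bundle $\B$ over any topological group, the following are equivalent:
\begin{enumerate}
\item $\B$ has a Morita enveloping action;
\item $\B$ is weakly equivalent to the semidirect product bundle of a global action;
\item $J(\B)=B_e$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:necessary}, only (3)$\Rightarrow$(1) remains. Take $\X$ from Proposition~\ref{prop:GNS}. Consider the bounded families $T$ of operators on the fibres $X_r$ that have an adjoint family, in the sense that $\la Tx,y\ra=\la x,T^*y\ra$ for all $x,y\in\X$. They form a C*-algebra, with automorphisms $\beta_t(T):=\lambda_tT\lambda_t^{-1}$.

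If $x$ and $y$ lie in the same fibre, then $\theta_{x,y}(z):=x\la y,z\ra$ is such a family. It satisfies
\[
\|\theta_{x,y}\|\le\|x\|\|y\|,\quad \theta_{x,y}^*=\theta_{y,x},\quad T\theta_{x,y}=\theta_{Tx,y},\quad \beta_t(\theta_{x,y})=\theta_{\lambda_tx,\lambda_ty},
\]
and $\theta_{x,x}$ is positive of norm $\|x\|^2$. Let $D$ be the closed span of all $\theta_{x,y}$, and $I$ the closed span of those with $x,y\in X_e$. Then $D$ is a $\beta$-invariant C*-algebra, and $I$ is an ideal whose translates span a dense subspace of $D$.

To see that $\beta$ is continuous on $D$, let $x,y\in X_e$ and $c\in B_e$, and let $u$ be a section through $c$ as in Lemma~\ref{lem:section}. As $t\to e$ we have $\|\lambda_t(xc)-xu(t)\|\to0$, and likewise for $y$. Moreover,
\[
\theta_{xu(t),yu(t)}=\theta_{xu(t)u(t)^*,y}\longrightarrow\theta_{xcc^*,y}=\theta_{xc,yc}.
\]
Hence $\beta_t(\theta_{xc,yc})\to\theta_{xc,yc}$. The elements with a continuous orbit map form a closed invariant subspace. This subspace contains $I$, so it contains $D$.

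For $x\in X_r$ and $y\in X_s$ define
\[
(T\delta_t)x:=T\lambda_tx,\qquad {}_{\B_\beta}\la x,y\ra:=\theta_{x,\lambda_{rs^{-1}}y}\,\delta_{rs^{-1}} .
\]
The properties of $\theta_{x,y}$ listed above give the algebraic axioms of a full left Hilbert $\B_\beta$-bundle. We have ${}_{\B_\beta}\la x,y\ra z=x\la y,z\ra$ because $\lambda_{rs^{-1}}$ preserves inner products. Each $\theta_{x,y}$ is a continuous map of $\X$, so the left action is continuous by (B2). The left inner product is continuous because
\[
{}_{\B_\beta}\la\xi\delta_r,\eta\delta_s\ra=\beta_r(\theta_{\xi\delta_e,\eta\delta_e})\,\delta_{rs^{-1}}.
\]
So $\X$ is a weak equivalence between $\B_\beta$ and $\B$.

Finally put $Y_t:=IX_t$. Since $IX_t\subseteq X_eB_t=IX_eB_t\subseteq IX_t$, we also have $Y_t=X_eB_t$. By the second description, $\Y=(Y_t)$ is stable under the right action. By the same description and (B1) for $\B$, it projects openly onto $G$, so it is a Banach subbundle of $\X$. By the first description, $\Y$ is stable under $\B_{\beta|_I}$, and its left inner products lie in the spaces $I(D\delta_t)I=I_t\delta_t$. Moreover,
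\[
\spncl\la Y_t,Y_t\ra=B_t^*B_eB_t=B_t^*B_t,\qquad
\spncl{}_{\B_\beta}\la Y_t,Y_t\ra=I\beta_t(I)I\,\delta_e=(I_t\delta_t)(I_t\delta_t)^* .
\]
Thus $\Y$ is a strong equivalence between $\B_{\beta|_I}$ and $\B$.
\end{proof}

\section{Isometric actions and existence of Morita enveloping actions}\label{sec:existence}

By a \emph{metric $G$-space} we mean a non-empty complete metric space with a continuous isometric action of $G$. A finite Radon measure $\nu$ on such a space is \emph{$G$-continuous} if $\|t\nu-\nu\|\to0$ in total variation as $t\to e$.

\begin{definition}
The group $G$ has \emph{property} (H) if every metric $G$-space carries a $G$-continuous Radon probability measure. It has \emph{property} (S) if every metric $G$-space contains a compact set $K$ such that $\{t: tK\cap K\ne\emptyset\}$ is a neighbourhood of $e$.
\end{definition}

\begin{example}\label{ex:lc}
A locally compact group has (H). Take a probability density in $C_c(G)$ and push it forward along an orbit map.
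\end{example}

Given finite positive measures $\mu=fm$ and $\mu'=f'm$, we write $\sqrt{\mu\mu'}:=\sqrt{ff'}\,m$. This does not depend on the dominating measure $m$, and $\|\sqrt{\mu\mu'}-\mu'\|\le\|\mu-\mu'\|$.

\begin{lemma}\label{lem:measures}
Let $\nu$ be a $G$-continuous positive measure. Then its translates and its restrictions to Borel sets are $G$-continuous. For Borel sets $Q$ and $Q'$,
\[
\sqrt{\nu\cdot t\nu}\,(Q\cap tQ')\longrightarrow\nu(Q\cap Q')\quad\text{as }t\to e .
\]
\end{lemma}
\begin{proof}
The claim on translates follows from the continuity of conjugation. If $f$ is bounded and Lipschitz, then
\[
\|t(f\nu)-f\nu\|\le\|f\|_\infty\|t\nu-\nu\|+\int|f(t^{-1}z)-f(z)|\dd\nu(z).
\]
This tends to $0$, because $t^{-1}z\to z$ uniformly on compact sets and $\nu$ is Radon. Such functions are dense in $L^1(\nu)$, which proves the claim on restrictions. In particular,
\[
(t\nu)(Q\cap tQ')=\bigl(t(1_{Q'}\nu)\bigr)(Q)\longrightarrow\nu(Q\cap Q').
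\]
It remains to note that $\|\sqrt{\nu\cdot t\nu}-t\nu\|\to0$.
\end{proof}

We now imitate Example~\ref{ex:haar}, with a completion of $G$ as the domain of integration. The bundle has no fibres over the new points, so the integrand is obtained as a limit.

\begin{theorem}\label{thm:existence}
If $G$ has property \textup{(H)}, then every Fell bundle $\B$ over $G$ has a Morita enveloping action.
\end{theorem}
\begin{proof}
Let $a_1=(a_0-\vep)_+$, where $a_0\in B_e$ is a positive contraction and $\vep>0$. Let $\eta>0$. By Theorem~\ref{thm:criterion}, it suffices to find $k\in P(\B)$ with $\|k(e)-a_1^2\|\le2\eta$.

Functional calculus gives positive contractions $a_2,a_3,\dots$ in $B_e$ with $a_{n+1}a_n=a_n$ for all $n\ge1$. Let $u_n$ be a section through $a_n$ as in Lemma~\ref{lem:section}. For each $n\ge1$ there is a neighbourhood $V_n$ of $e$ such that
\begin{equation}\label{eq:flat}
\bigl\|u_n(q)\bigl[u_{n+1}(p)u_{n+2}(s)u_{n+1}(p')^*-u_{n+1}(psp'^{-1})\bigr]u_n(q')^*\bigr\|\le2^{-n}\eta
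\end{equation}
for all $p,p',q,q',s\in V_n$. Indeed, as the five variables tend to $e$, the element inside the norm tends to $a_n(a_{n+1}^2-a_{n+1})a_n=0$. We also arrange that
\begin{equation}\label{eq:start}
\|u_1(q)a_2u_1(q)^*-a_1^2\|\le\eta\quad\text{for }q\in V_1 .
\end{equation}

By the Birkhoff--Kakutani construction \cite[Theorem~8.2]{HR}, there is a continuous left invariant pseudometric $d$ on $G$ such that $|t|<2^{-n}$ implies $t\in V_n$. Its Hausdorff completion $Z$ is a metric $G$-space, in which the image $o$ of $e$ has a dense orbit. Take a measure given by (H), translate it, restrict it and normalise. By Lemma~\ref{lem:measures} we obtain a $G$-continuous probability measure $\nu$ concentrated on a compact set $K\subseteq\{z:d(z,o)<1/4\}$.

Choose maps $g_n\colon K\to G$, each constant on the members of a finite Borel partition, with $g_0=e$ and
\[
d(g_n(z)o,z)<2^{-n-2}.
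\]
Then $q_n(z):=g_{n-1}(z)^{-1}g_n(z)$ satisfies $|q_n(z)|<2^{-n}$. Put
\[
\psi_n(z):=u_1(q_1(z))\cdots u_n(q_n(z))\in B_{g_n(z)} .
\]
These elements are contractions. For $t\in G$ and $z\in K\cap tK$ write $z':=t^{-1}z$ and $s_n:=g_n(z)^{-1}t\,g_n(z')$. Then $|s_n|<2^{-n-1}$ and $s_n=q_{n+1}(z)s_{n+1}q_{n+1}(z')^{-1}$. Define
\[
\kappa_n(t,z):=\psi_n(z)u_{n+1}(s_n)\psi_n(z')^*\in B_t,\qquad
k_n(t):=\int_{K\cap tK}\kappa_n(t,z)\dd\sqrt{\nu\cdot t\nu}\,(z).
\]
By \eqref{eq:flat}, $\|\kappa_{n+1}(t,z)-\kappa_n(t,z)\|\le2^{-n}\eta$. So the sections $k_n$ converge uniformly to a section $k$. By \eqref{eq:start}, $\|k(e)-a_1^2\|\le2\eta$.

We show that $k$ is continuous at $e$. Partition $K$ into finitely many Borel sets $Q$ on which $g_1,\dots,g_n$ are constant. Then
\[
k_n(t)=\sum_{Q,Q'}\sqrt{\nu\cdot t\nu}\,(Q\cap tQ')\;\psi_n(Q)\,u_{n+1}\bigl(g_n(Q)^{-1}t\,g_n(Q')\bigr)\,\psi_n(Q')^* .
\]
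By Lemma~\ref{lem:measures}, the terms with $Q\ne Q'$ tend to zero in norm as $t\to e$, and the terms with $Q=Q'$ are continuous at $e$. So $k_n$ is continuous at $e$, and so is $k$ by (B2).

It remains to prove positivity. Take finitely many $t_i\in G$ and $b_i\in B_{t_i}$. Let $m:=\sum_it_i\nu$ and write $t_i\nu=f_i^2m$, where $f_i\ge0$ vanishes off $t_iK$. Then
\begin{equation}\label{eq:integral}
\sum_{i,j}b_ik_n(t_i^{-1}t_j)b_j^*=\int\sum_{i,j}f_i(z)f_j(z)\,b_i\,\kappa_n(t_i^{-1}t_j,t_i^{-1}z)\,b_j^*\dd m(z).
\end{equation}
Fix $z\in\bigcup_it_iK$, and keep only the indices $i$ with $z_i:=t_i^{-1}z\in K$. Put $x_i:=t_ig_n(z_i)$, let $x$ be one of the $x_i$, and put $p_i:=x_i^{-1}x$. Each $x_io$ is within $2^{-n-2}$ of $z$, so $p_i\in V_n$. We have
\[
\kappa_n(t_i^{-1}t_j,z_i)=\psi_n(z_i)\,u_{n+1}(p_ip_j^{-1})\,\psi_n(z_j)^*.
\]
Apply \eqref{eq:flat} with $s=e$. It shows that the integrand in \eqref{eq:integral} is within $2^{-n}\eta\bigl(\sum_if_i(z)\|b_i\|\bigr)^2$ of the positive element $c\,a_{n+2}\,c^*$, where
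\[
c:=\sum_if_i(z)\,b_i\,\psi_n(z_i)\,u_{n+1}(p_i)\in B_x .
\]
Hence the left side of \eqref{eq:integral} is within $2^{-n}\eta(\sum_i\|b_i\|)^2$ of the positive cone of $B_e$. Letting $n\to\infty$ gives $k\in P(\B)$.
\end{proof}

\section{Fell bundles that are not equivalent to partial actions}\label{sec:converse}

In this section $G$ is a metrizable group without property (S), and $d$ is a compatible left invariant metric. We first express the failure of (S) in terms of finite sets. The resulting condition is a local version of one on coverings by two-sided translates, considered by Solecki and studied in \cite{Malicki,Rosendal}. The restriction of the finite sets to a fixed ball matters. Rosendal \cite{Rosendal} found a Polish group with a complete left invariant metric which is not locally compact, although one identity neighbourhood is covered by finitely many two-sided translates of any other.

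\begin{lemma}\label{lem:move}
There is $R>0$ with the following property. For every $r>0$ there is $\rho>0$ such that, for every finite set $F\subseteq\{x:|x|<R\}$, some $g\in G$ satisfies $|g|<r$ and $d(gF,F)\ge\rho$.
\end{lemma}
\begin{proof}
Suppose not. For each $n\geq 1$ choose $r_n\le2^{-n}$ witnessing the failure for $R=2^{-n}$. There are then finite sets $F_n\subseteq\{x:|x|<2^{-n}\}$ such that $d(gF_n,F_n)<r_{n+1}$ whenever $|g|<r_n$.

Let $Z$ be a metric $G$-space and $z_0\in Z$. The orbit map $g\mapsto gz_0$ is uniformly continuous for $d$. So $\pi(f):=\lim_nf_1\cdots f_nz_0$ defines a continuous map $\pi\colon\prod_nF_n\to Z$. Let $K$ be its image, a compact set.

Given $g_1$ with $|g_1|<r_1$, choose $f_n,f_n'\in F_n$ recursively so that $g_{n+1}:=f_n'^{-1}g_nf_n$ satisfies $|g_{n+1}|<r_{n+1}$. Then $g_1f_1\cdots f_n=f_1'\cdots f_n'g_{n+1}$ for all $n$, and so $g_1\pi(f)=\pi(f')$. Thus $g_1K\cap K\ne\emptyset$, and $G$ has (S), a contradiction.
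\end{proof}

Rescale $d$ so that $R=4$. For each integer $n\ge2$ put $\vep_n:=1/n$, and choose an integer $N_n\ge1$ with
\begin{equation}\label{eq:N}
\cos(\vep_n/2)^{N_n}<1/2 .
\end{equation}
Put $r_n:=\vep_n/N_n$, and let $\rho_n\le1$ be given by Lemma~\ref{lem:move} for $r=r_n$. Let $\phi\colon\R\to[0,1]$ be equal to $1$ on $(-\infty,1]$, equal to $0$ on $[2,\infty)$, and affine on $[1,2]$.

\begin{definition}
For $0\le j\le N_n$, let $W_{n,j}$ be the set of functions on $G\times G$ of the form
\begin{equation}\label{eq:w}
w(x,y)=\phi\bigl(|x|+p(x)\bigr)\,\phi\bigl(|y|+p(y)\bigr)\,\exp\bigl(i\vartheta(x,y)\bigr).
\end{equation}
Here $p\colon G\to[-jr_n,jr_n]$ and $\vartheta\colon G\times G\to[-\vep_n,\vep_n]$ are required to be Lipschitz in each variable with constant $11^j/\rho_n$.
\end{definition}

These sets increase with $j$, but the bound on $\vartheta$ does not. All of them contain
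\[
w_0(x,y):=\phi(|x|)\,\phi(|y|).
\]
For fixed $n$, the members of $W_{n,N_n}$ have a common Lipschitz constant and satisfy $\|w-w_0\|_\infty\le3\vep_n$. Hence $\bigcup_nW_{n,N_n}$ is uniformly equicontinuous. By left invariance of $d$, so is the set of all its translates under the action $(gw)(x,y):=w(g^{-1}x,g^{-1}y)$.

Let $\Omega$ be the closure of this last set in the topology of pointwise convergence. It is a compact Hausdorff space, metrizable if $G$ is separable. By equicontinuity, the evaluation map $\Omega\times G\times G\to\mathbb C$ is continuous, and so is the action of $G$ on $\Omega$. Therefore $\tau_t(f)(w):=f(t^{-1}w)$ is a continuous action on $C(\Omega)$.

Given any function $h\colon G\to\mathbb T$, write $(h\cdot w)(x,y):=h(x)\,w(x,y)\,\overline{h(y)}$.

\begin{definition}
Let $L_t$ be the space of all $f\in C(\Omega)$ such that
\begin{enumerate}[(i)]
\item $f(w)=0$ whenever $w(e,e)\,w(t,t)=0$;
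\item $f(h\cdot w)=h(e)\overline{h(t)}\,f(w)$ whenever $w$ and $h\cdot w$ both lie in $\Omega$.
\end{enumerate}
Let $\B$ be the subspace of $\B_\tau=C(\Omega)\times G$ with fibres $B_t:=L_t\delta_t$.
\end{definition}

\begin{lemma}\label{lem:bundle}
$\B$ is a Fell bundle. The functions $v_t(w):=\overline{w(e,e)}\,w(e,t)\,|w(t,t)|$ give a continuous section $t\mapsto v_t\delta_t$ of $\B$.
\end{lemma}
\begin{proof}
Each $L_t$ is a closed subspace. Let $f\in L_t$ and $s\in G$. Then $\tau_s(f)$ vanishes where $w(s,s)\,w(st,st)=0$. Since $s^{-1}(h\cdot w)=h(s\,\cdot\,)\cdot(s^{-1}w)$, we also have
\begin{equation}\label{eq:covariance}
\tau_s(f)(h\cdot w)=h(s)\overline{h(st)}\,\tau_s(f)(w).
\end{equation}
It follows that $B_sB_t\subseteq B_{st}$ and $B_t^*=B_{t^{-1}}$. Clearly $v_t\in L_t$, and $t\mapsto v_t$ is norm continuous by equicontinuity.

We must check that $\B$ projects openly onto $G$. Let $f\in L_t$. Then $f$ vanishes wherever $v_e(w)=|w(e,e)|^3$ does. For $\eta>0$ the function $f_\eta:=(v_e+\eta)^{-1}f$ lies in $L_t$, and $v_ef_\eta\to f$ uniformly as $\eta\to0$. The continuous section $s\mapsto(v_{st^{-1}}\delta_{st^{-1}})(f_\eta\delta_t)$ of $\B$ passes through $v_ef_\eta\delta_t$. So continuous sections pass through a dense subset of every fibre, and the projection is open.
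\end{proof}

The next proposition is the main step. A positive definite section gives a positive definite kernel for each $w$, and a finite average of this kernel depends, up to a small error, on finitely many values of $w$. Lemma~\ref{lem:move} lets us put two copies of these values into a single function and rotate one copy against the other. This lowers the average by a fixed factor without raising the bound on $\vartheta$, so the step can be repeated.

\begin{proposition}\label{prop:vanish}
Let $k\in P_\loc(\B)$, and write $k(t)=k_t\delta_t$. Then $k_e(w_0)=0$.
\end{proposition}
\begin{proof}
Suppose not. Since $k_e\ge0$, we may assume $k_e(w_0)=1$. For $w\in\Omega$ and $x,y\in G$ put
\[
\kappa_w(x,y):=k_{x^{-1}y}(x^{-1}w).
\]
This is continuous in $w$. By its definition and by \eqref{eq:covariance},
\begin{equation}\label{eq:kappa}
\kappa_w(gx,gy)=\kappa_{g^{-1}w}(x,y),\qquad \kappa_{h\cdot w}(x,y)=h(x)\overline{h(y)}\,\kappa_w(x,y),
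\end{equation}
where the second identity holds whenever $h\cdot w\in\Omega$.

If $w\in W_{n,N_n}$ and $|x|,|y|\le\vep_n$, then $\|x^{-1}w-w_0\|_\infty\le5\vep_n$ and $|x^{-1}y|\le2\vep_n$. The function $k_e$ is continuous at $w_0$, and $\|k_t-k_e\|\to0$ as $t\to e$. So we can fix $n$ so large that $k$ is positive definite on $U:=\{x:|x|\le\vep_n\}$ and
\begin{equation}\label{eq:near}
|\kappa_w(x,y)-1|\le1/2\quad\text{for all }w\in W_{n,N_n}\text{ and }x,y\in U .
\end{equation}
From now on we drop the index $n$.

Let $w\in W_N$. For $x_i\in U$ and $f_i\in L_{x_i}$, the value at $w$ of the element $\sum_{i,j}(f_i\delta_{x_i})k(x_i^{-1}x_j)(f_j\delta_{x_j})^*$ is
\[
\sum_{i,j}f_i(w)\,\kappa_w(x_i,x_j)\,\overline{f_j(w)}.
\]
We have $|v_x(w)|=1$ for $x\in U$, because $2\vep\le1$. So the numbers $f_i(w)$ can be prescribed freely, and $\kappa_w$ is a positive definite kernel on $U$.

For a finitely supported probability measure $\mu$ on $U$ and any $w\in\Omega$, put
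\[
\Phi(w,\mu):=\sum_{x,y}\mu(x)\mu(y)\,\kappa_w(x,y).
\]
For $w\in W_N$ this number is real, and it is at least $1/2$ by \eqref{eq:near}. Let $\gamma:=\cos(\vep/2)$. We shall contradict \eqref{eq:N} by proving the following claim.

\smallskip
\emph{For each $0\le j\le N$ there are $w\in W_j$ and a finitely supported probability measure $\mu$ on $\{x:|x|\le jr\}$ with $\Phi(w,\mu)\le\gamma^j$.}
\smallskip

For $j=0$ take $w_0$ and the point mass at $e$. Suppose that $w$ and $\mu$ are given for some $j<N$, and write $w$ as in \eqref{eq:w}. The function $\Phi(\,\cdot\,,\mu)$ is continuous for pointwise convergence, and $\gamma^j<\gamma^{j-1}$. So there is a finite set $F_0$, containing the support of $\mu$, such that
\begin{equation}\label{eq:finite}
|\Phi(w',\mu)|\le\gamma^{j-1}\quad\text{for every }w'\in\Omega\text{ that agrees with }w\text{ on }F_0\times F_0 .
\end{equation}
Let $F:=\{x\in F_0:|x|<4\}$. This set still contains the support of $\mu$. Lemma~\ref{lem:move} gives $g$ with $|g|<r$ and $d(gF,F)\ge\rho$. Define
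\[
\sigma(x):=\max\Bigl(0,\,1-\frac{3d(x,F)}\rho\Bigr),\qquad \sigma'(x):=\sigma(g^{-1}x),\qquad \chi(x):=\vep\,\phi\Bigl(\frac{3d(x,F)}\rho\Bigr).
\]
Then $\sigma=1$ on $F$ and $\sigma'=1$ on $gF$. Where $\sigma\ne0$ we have $d(x,F)<\rho/3$, so $\chi=\vep$. Where $\sigma'\ne0$ we have $d(x,F)>2\rho/3$, so $\chi=0$ and $\sigma=0$. Put
\begin{align*}
p'(x)&:=(1-\sigma'(x))\,p(x)+\sigma'(x)\bigl(p(g^{-1}x)+|g^{-1}x|-|x|\bigr),\\
\vartheta^\pm(x,y)&:=\sigma(x)\sigma(y)\,\vartheta(x,y)+\sigma'(x)\sigma'(y)\,\vartheta(g^{-1}x,g^{-1}y)\pm\bigl(\chi(x)-\chi(y)\bigr).
\end{align*}
Let $w^\pm$ be given by \eqref{eq:w} with $p'$ and $\vartheta^\pm$.

We check that $w^\pm\in W_{j+1}$. First, $|p'|\le(j+1)r\le\vep$. At each point at most one of the three terms of $\vartheta^\pm$ is non-zero, so $|\vartheta^\pm|\le\vep$. Let $\Lambda:=11^j/\rho$. Then $p'$ is Lipschitz with constant $\Lambda+2+6\vep/\rho$, and $\vartheta^\pm$ is Lipschitz in each variable with constant $2\Lambda+9\vep/\rho$. Both constants are at most $11\Lambda$, because $\Lambda\ge1/\rho\ge1$.

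Next we check that $w^\pm$ and $g^{-1}w^\pm$ agree with $w$ on $F_0\times F_0$. For $x,y\in F$ we have
\begin{align*}
p'(x)&=p(x), & \vartheta^\pm(x,y)&=\vartheta(x,y),\\
|gx|+p'(gx)&=|x|+p(x), & \vartheta^\pm(gx,gy)&=\vartheta(x,y).
\end{align*}
If $x\in F_0\setminus F$, then $|x|\ge4$. The numbers $|x|+p(x)$, $|x|+p'(x)$ and $|gx|+p'(gx)$ are then at least $4-2\vep\ge2$. So $w$, $w^\pm$ and $g^{-1}w^\pm$ all vanish at every pair that involves $x$.

By \eqref{eq:finite} and \eqref{eq:kappa}, the numbers $\Phi(w^\pm,\mu)$ and $\Phi(w^\pm,g\mu)=\Phi(g^{-1}w^\pm,\mu)$ are therefore at most $\gamma^{j-1}$. The measure $\mu':=(\mu+g\mu)/2$ is supported in $\{x:|x|\le(j+1)r\}\subseteq U$. Put
\[
c^\pm:=\sum_{x,y}\mu(x)\mu(y)\,\kappa_{w^\pm}(x,gy).
\]
The Cauchy--Schwarz inequality for $\kappa_{w^\pm}$ gives $|c^\pm|\le\gamma^{j-1}$. Now $w^+=h\cdot w^-$ for $h=\exp(2i\chi)$, and $\chi$ equals $\vep$ on $F$ and $0$ on $gF$. So \eqref{eq:kappa} gives $c^+=\exp(2i\vep)\,c^-$, and hence $|c^++c^-|\le2\gamma^{j-1}\cos\vep$. For one of the two signs we thus have $\operatorname{Re}c^\pm\le\gamma^{j-1}\cos\vep$. For that sign,
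\[
\Phi(w^\pm,\mu')=\tfrac14\bigl(\Phi(w^\pm,\mu)+\Phi(w^\pm,g\mu)+2\operatorname{Re}c^\pm\bigr)\le\gamma^{j-1}\,\frac{1+\cos\vep}2=\gamma^{j+1}.
\]
This proves the claim. For $j=N$ it gives $1/2\le\gamma^N$, contrary to \eqref{eq:N}.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $G$ be a metrizable group without property \textup{(S)}. There is a Fell bundle over $G$, with commutative unit fibre, that is not weakly equivalent to the semidirect product bundle of any partial action. If $G$ is separable, the bundle can be chosen second countable.
\end{theorem}
\begin{proof}
Take the bundle of Lemma~\ref{lem:bundle}. By Proposition~\ref{prop:vanish}, every element of $J_\loc(\B)$ vanishes at $w_0$. Since $v_e(w_0)=1$, we have $J_\loc(\B)\ne B_e$. Now apply Proposition~\ref{prop:necessary}. If $G$ is separable, then $C(\Omega)\times G$ is second countable.
\end{proof}

\begin{remark}
Suppose that the conclusion of Lemma~\ref{lem:move} holds for all finite sets $F\subseteq G$. This is so for every metrizable abelian group that is not locally precompact, since there $d(gF,F)=d(g,FF^{-1})$. Then the factors $\phi$ can be omitted from \eqref{eq:w} and from $w_0$, and the proof goes through with $F=F_0$. In this case $B_e$ is unital and each $v_t\delta_t$ is unitary. So the counterexample comes from a twisted global action, with a norm continuous cocycle, on a unital commutative C*-algebra.
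\end{remark}

\section{Morita enveloping actions and local compactness}\label{sec:lc}

Consider the following statements about a topological group $G$.
\begin{enumerate}[(E1)]
\item Every Fell bundle over $G$ has a Morita enveloping action.
\item Every Fell bundle over $G$ is weakly equivalent to the semidirect product bundle of a global action.
\item Every Fell bundle over $G$ is strongly equivalent to the semidirect product bundle of a partial action.
\item Every Fell bundle over $G$ with commutative unit fibre is weakly equivalent to the semidirect product bundle of a partial action.
\end{enumerate}
Theorems~\ref{thm:criterion}, \ref{thm:existence} and~\ref{thm:converse} give
\begin{equation}\label{eq:chain}
\text{(H)}\Longrightarrow\text{(E1)}\Longleftrightarrow\text{(E2)}\Longrightarrow\text{(E3)}\Longrightarrow\text{(E4)}\Longrightarrow\text{(S)},
\end{equation}
where only the last implication assumes that $G$ is metrizable.

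\begin{theorem}\label{thm:main}
Let $G$ be a topological group with a compatible complete left invariant metric. Then each of \textup{(E1)--(E4)} holds if and only if $G$ is locally compact.
\end{theorem}
\begin{proof}
A locally compact group has (H) by Example~\ref{ex:lc}. Conversely, suppose that $G$ has (S). The group is itself a metric $G$-space under left translation. So there is a compact set $K\subseteq G$ such that $\{t:tK\cap K\ne\emptyset\}=KK^{-1}$ is a neighbourhood of $e$. This neighbourhood is compact. The theorem now follows from \eqref{eq:chain}.
\end{proof}

For the second class of groups we use a theorem of Kwiatkowska and Solecki \cite{KS}. It says that a Polish group $G$ is isomorphic to the isometry group of a locally compact separable metric space if and only if every neighbourhood of $e$ contains a closed subgroup $H$ whose normaliser is open and for which $G/H$ is locally compact. For a closed subgroup of $S_\infty$ one can take $H$ open.

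\begin{theorem}\label{thm:isometry}
Let $G$ be the isometry group of a locally compact separable metric space. Then \textup{(H)}, \textup{(S)} and \textup{(E1)--(E4)} are all equivalent. If $G$ is a closed subgroup of $S_\infty$, they hold if and only if some open subgroup of $G$ has a relatively compact orbit in the completion $\widehat G$ of $G$ for a compatible left invariant metric.
\end{theorem}
\begin{proof}
By \eqref{eq:chain}, we must derive (H) from (S). Let $Z$ be a metric $G$-space, and let $K\subseteq Z$ be given by (S). Choose a closed subgroup $H\subseteq\{t:tK\cap K\ne\emptyset\}$ with open normaliser $M$ and with $G/H$ locally compact. Then $M/H$ is a locally compact group.

By Lemma~\ref{lem:neumann}, $H$ has a compact orbit closure in $Z$. The isometry group of a compact metric space is compact, so this orbit closure carries an $H$-invariant probability measure $\nu_0$. The weakly continuous map $m\mapsto m\nu_0$ on $M$ factors through $M/H$. Take a probability density $f\in C_c(M/H)$ for a left Haar measure, and put
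\[
\nu:=\int_{M/H}f(m)\,m\nu_0\dd m .
\]
This Borel probability measure is concentrated on a closed separable subset of $Z$, so it is Radon. For $t\in M$ we have $\|t\nu-\nu\|\le\|f(t^{-1}\,\cdot\,)-f\|_1$. Since $M$ is open, $\nu$ is $G$-continuous.

Now let $G$ be a closed subgroup of $S_\infty$. If $G$ has (S), take $Z=\widehat G$ and $H$ open in the argument above. This gives the required orbit. Conversely, suppose that an open subgroup $H$ has a compact orbit closure in $\widehat G$. Any orbit map into a metric $G$-space $Z$ extends to a continuous equivariant map $\widehat G\to Z$. So $Z$ contains a non-empty compact $H$-invariant set, and $G$ has (S).
\end{proof}

\begin{example}
By Theorem~\ref{thm:main}, (E1)--(E4) fail for $\mathbb Z^\N$, for every infinite-dimensional Fr\'echet space, and for the unitary group of a $\mathrm{II}_1$ factor with the strong topology.

They also fail for the unitary group of $\ell^2$ with the strong topology. It acts on the complete space of linear isometries of $\ell^2$, with the metric $\sum_n2^{-n}\|Se_n-Te_n\|$, where $(e_n)$ is the standard basis. Every identity neighbourhood contains the pointwise stabiliser of a finite-dimensional subspace. Such a stabiliser has no relatively compact orbit, because an isometry has infinite-dimensional range. So (S) fails by Lemma~\ref{lem:neumann}. The same argument applies to $S_\infty$, acting on the injective maps $\N\to\N$.
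\end{example}

The next two examples show that neither hypothesis of Theorem~\ref{thm:main} can be removed.

\begin{example}\label{ex:PL}
Let $G$ be the group of increasing homeomorphisms of $\R$ that are piecewise affine, with rational coefficients and a locally finite set of break points. Let $H_n$ be the subgroup fixing $[-n,n]$ pointwise, for $n\ge1$. Every conjugate of $H_n$ contains some $H_m$, so these subgroups form a base at $e$ for a group topology. Each $H_n$ has countable index. If $(g_i)$ and $(g_i^{-1})$ are both eventually constant on every bounded interval, then $(g_i)$ converges in $G$. Hence $G$ is a Polish group. It is not locally compact, because $H_{n+1}$ has infinite index in $H_n$.

Choose $g_n\in G$ recursively, with $g_n[-n,n]\subseteq(-1,1)$ and $g_{n+1}=g_n$ on $[-n,n]$. Then
\[
g_n^{-1}g_m\in H_n\quad(m\ge n),\qquad g_n^{-1}H_1g_n\subseteq H_n .
\]
Let $z_0$ be a point of a metric $G$-space. By the first relation $(g_nz_0)$ converges, and by the second its limit is fixed by $H_1$. The point mass at this limit is $G$-continuous. So $G$ has (H), and every Fell bundle over $G$ has a Morita enveloping action.
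\end{example}

\begin{example}\label{ex:box}
Let $G=\bigoplus_\N\R$ with the box topology, and let $(e_n)$ be its standard basis. This is a complete abelian group which is not locally compact. Given a point $z_0$ of a metric $G$-space, choose $\delta_n>0$ such that $se_n$ moves $z_0$ by at most $2^{-n}$ whenever $|s|\le\delta_n$. The formula
\[
\pi(x):=\lim_n\,(x_1e_1+\dots+x_ne_n)z_0
\]
defines an equivariant Borel map on the set of real sequences with $|x_n|\le\delta_n$ for all large $n$. This map is continuous on the compact set $\prod_n[-\delta_n,\delta_n]$. Let $\nu$ be the image of the product of the uniform distributions on these intervals. Then $\|t\nu-\nu\|\le\sum_n|t_n|/\delta_n$, and the right side is a continuous seminorm on $G$. So $G$ has (H), and again (E1) holds.
\end{example}

\begin{remark}
A proof that (S) implies (H) for all metrizable groups would turn every implication in \eqref{eq:chain} into an equivalence for these groups. We have proved this implication only for the two classes in Theorems~\ref{thm:main} and~\ref{thm:isometry}.
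\end{remark}

\appendix
\section{Compact sets that meet all their translates}

The following lemma is a metric form of B.~H.~Neumann's separation lemma for permutation groups. The covering argument in its proof is known. It underlies the theorem of Solecki \cite{Solecki} and Uspenskij \cite{Uspenskij} that a group covered by finitely many two-sided translates of each identity neighbourhood is precompact.

\begin{lemma}\label{lem:neumann}
Let a group $H$ act isometrically on a complete metric space, and let $K$ be a compact set with $hK\cap K\ne\emptyset$ for all $h\in H$. Then some point of $K$ has a relatively compact orbit.
\end{lemma}
\begin{proof}
Let $\omega(z)$ be the infimum of the radii $\rho$ such that finitely many $\rho$-balls cover $Hz$. The function $\omega$ is $1$-Lipschitz, so it suffices to show that $\inf_K\omega=0$.

Fix $\rho>0$, and cover $K$ by finitely many open $\rho$-balls with centres $z_i\in K$. The sets $A_{ij}:=\{h:d(hz_i,z_j)<2\rho\}$ cover $H$. Choose a minimal subfamily $\mathcal F$ of these sets with the property that $H=\bigcup_{A\in\mathcal F}AF$ for some finite $F\subseteq H$. Let $A=A_{ij}$ be a member of $\mathcal F$.

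Suppose there is $h\notin A^{-1}AF$. Then $Ah$ misses $AF$, so $Ah$ is covered by the sets $A'F$ with $A'\in\mathcal F\setminus\{A\}$. Hence $AF$ is covered by the corresponding sets $A'Fh^{-1}F$, which contradicts minimality. So $H=A^{-1}AF$, and taking inverses gives $H=F^{-1}A^{-1}A$. Every element of $A^{-1}A$ moves $z_i$ by less than $4\rho$. Therefore $\omega(z_i)\le4\rho$.
\end{proof}

\end{document}
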